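\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\zo}[1]{\{0,1\}^{#1}}
\newcommand{\eps}{\epsilon}

\title{Extracting Mergers and a Greedy Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the seed-length lower bound for extracting mergers due to Kopparty and Vishvajeet N. Their theorem says that extracting $m$ bits with error $\eps\ge 2^{-\Omega(m)}$ from a two-part somewhere-random source takes a seed of length $\log m+\log\frac1\eps-O(1)$, and that smaller error takes a seed of length $\Omega(m)$.
\begin{itemize}
\item The original proof is a second-moment argument on a pruned bipartite graph. Ours needs only a greedy choice of disjoint sets and the mean of a geometric random variable.
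\item With a little more work, the same greedy choice improves the first bound to $\log m+2\log\frac1\eps-O(1)$, which is optimal.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

This note is about how much seed it takes to extract randomness from a somewhere-random source. A reader who knows the definitions will find the entire new proof in Section~\ref{sec:main}.

Suppose we are handed two $n$-bit strings. One of them is uniformly random, we are not told which, and the other may depend on it arbitrarily. An \emph{extracting merger} turns such a pair, with the help of an independent $d$-bit seed, into $m$ bits that are $\eps$-close to uniform.

Kopparty and Vishvajeet N~\cite{KN} introduced these objects. They showed that, unlike for general weak sources, the seed length can be made independent of $n$. Their main technical theorem is that it cannot be made independent of $m$. We show that this theorem follows from analyzing a very simple adversary, who tries one candidate string after another and keeps the first that works.

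\subsection{Overview of results}

We first reprove the theorem of~\cite{KN}, in its whole range of parameters.

\medskip\noindent
{\bf Theorem A (Informal):} {\em An extracting merger has $d\ge\log m+\log\frac1\eps-O(1)$ if $\eps\ge2^{-m/4}$, and $d\ge\Omega(m)$ otherwise.}
\medskip

As in~\cite{KN}, we take a sparse random set $S$ of outputs, and try to choose the first string as a function of the second so that the output avoids $S$. The difficulty is that the events ``candidate $x$ avoids $S$'' are correlated. In~\cite{KN} this is handled by passing to an ``abnormal conductor'', pruning both sides of its graph, bounding a variance, and counting pairs of vertices with a common neighbor. We instead choose each candidate so that few of its outputs have been seen before, and test only its \emph{new} outputs against $S$. These tests are exactly independent, and none of those four steps is needed.

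The upper bound in~\cite{KN} has $2\log\frac1\eps$ where Theorem A has $\log\frac1\eps$. Our second result closes this gap. It is not used in the proof of Theorem A.

\medskip\noindent
{\bf Theorem B (Informal):} {\em An extracting merger has $2^d\ge\Omega\left((m-d)/\eps^2\right)$. In particular, $d\ge\log m+2\log\frac1\eps-O(1)$ if $\eps\ge2^{-m/4}$.}

\subsection{Related work}

Mergers go back to Ta-Shma~\cite{TaShma}. The closest work to ours is~\cite{KN}, and we know of no other proof of its lower bound. From it we take the random test set and the two kinds of sources used in the attack. That proof in turn builds on the extractor lower bounds of Radhakrishnan and Ta-Shma~\cite{RT}. Aggarwal, Guo, Obremski, Ribeiro and Stephens-Davidowitz~\cite{AGORS} found a different route to lower bounds for strong extractors; the authors of~\cite{KN} report that they could not carry it over to mergers, and we do not use it.

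Choosing disjoint sets greedily is an old device, familiar from the sunflower lemma~\cite{ER}. Chattopadhyay, Gurumukhani and Ringach~\cite{CGR} use greedy covering arguments to limit \emph{seedless} condensing from somewhere-random and more general sources. In the proof of Theorem B, we make a random signed sum large by cutting it into blocks and asking each block to be positive. This idea is borrowed from Montgomery-Smith~\cite{MS}.

\subsection{Organization}

Section~\ref{sec:defs} fixes the definitions. Section~\ref{sec:main} proves Theorem A, stated precisely as Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem B, stated precisely as Theorem~\ref{thm:sharp} and Corollary~\ref{cor:sharp}.

\section{Sources and Mergers}\label{sec:defs}

Throughout, $\log$ is to base $2$, $m\ge1$, and distance means statistical distance.

\begin{definition}[Somewhere-random source]
A pair $(X_1,X_2)$ of jointly distributed $\zo n$-valued random variables is \emph{somewhere-random} if at least one of $X_1,X_2$ is uniform.
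\end{definition}

\begin{definition}[Extracting merger]
A function $E:(\zo n)^2\times\zo d\to\zo m$ is an \emph{$\eps$-extracting merger} if $E(X_1,X_2,J)$ is $\eps$-close to uniform whenever $(X_1,X_2)$ is somewhere-random and $J\in\zo d$ is uniform and independent of $(X_1,X_2)$.

It is a \emph{strong} $\eps$-extracting merger if, for every such source, $E(X_1,X_2,j)$ is $\eps$-close to uniform for all but an $\eps$ fraction of the seeds $j$.
\end{definition}

\paragraph{Weak versus strong}
The paper~\cite{KN} defines the strong notion and proves its lower bound for the weak one, assuming $\eps<1/40$. A strong $\eps$-extracting merger is a $2\eps$-extracting merger, so Theorem~\ref{thm:main} below covers both readings. The lower bounds also apply to sources with more than two parts, since the extra parts can be fixed to constants.

\section{A short seed forces a short output}\label{sec:main}

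Here is the main theorem of~\cite{KN} (Theorem 4 in the arXiv version), with explicit constants.

\begin{theorem}\label{thm:main}
Let $0<\eps\le1/12$, and let $E:(\zo n)^2\times\zo d\to\zo m$ be an $\eps$-extracting merger.
\begin{enumerate}
\item If $\eps\ge2^{-m/4}$, then $d\ge\log m+\log\frac1\eps-4$.
\item If $\eps<2^{-m/4}$, then $d\ge\Omega(m)$. In fact $d\ge m/4$ once $m\ge15$.
\end{enumerate}
\end{theorem}

Put $N=2^n$, $D=2^d$ and $M=2^m$, and regard $E$ as a map $[N]^2\times[D]\to[M]$. Let $\mu_{x,y}$ be the distribution of $E(x,y,J)$ for a uniform seed $J$. It is supported on at most $D$ points.

Let $X$ and $Y$ be uniform on $[N]$. The sources $(X,y)$ and $(g(Y),Y)$ are somewhere-random for every $y\in[N]$ and every $g:[N]\to[N]$. So for all $U,S\subseteq[M]$,
\begin{align}
\E_X\left[\mu_{X,y}(U)\right]&\le |U|/M+\eps,\label{eq:first}\\
\E_Y\left[\mu_{g(Y),Y}(S)\right]&\ge |S|/M-\eps.\label{eq:second}
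\end{align}
We use \eqref{eq:first} to list candidates for $g(y)$ whose outputs are almost disjoint. We then play the first candidate that avoids a random set $S$ against \eqref{eq:second}.

\subsection{Listing the candidates}

\begin{lemma}[Greedy candidates]\label{lem:greedy}
For each $y\in[N]$ there are $x_0,x_1,\ldots\in[N]$ and pairwise disjoint, possibly empty, sets $P_0,P_1,\ldots\subseteq[M]$ of size at most $D$ with the following property. For every $i\ge0$, the distribution $\mu_{x_i,y}$ is supported on $P_0\cup\dots\cup P_i$, and
$$\mu_{x_i,y}\left([M]\setminus P_i\right)\le \frac{iD}{M}+\eps.$$
\end{lemma}

\begin{proof}
At step $i$, the set $U=P_0\cup\dots\cup P_{i-1}$ has at most $iD$ points. By \eqref{eq:first}, some $x_i$ has $\mu_{x_i,y}(U)\le iD/M+\eps$. Let $P_i$ be the part of the support of $\mu_{x_i,y}$ outside $U$.
\end{proof}

\subsection{Stopping at the first success}

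\begin{lemma}\label{lem:stop}
For every $\lambda\in(0,1)$, we have $\displaystyle\lambda\le2\eps+\frac{D}{M(1-\lambda)^D}$.
\end{lemma}

\begin{proof}
Put each point of $[M]$ into $S$ independently with probability $\lambda$. For each $y$, take the sequences from Lemma~\ref{lem:greedy}, let $I_y$ be the first $i$ with $S\cap P_i=\emptyset$, and set $g(y)=x_{I_y}$. (Such an $i$ exists, since at most $M$ of the $P_i$ are nonempty.)

As the $P_i$ are disjoint, the events $S\cap P_i=\emptyset$ are independent. Each has probability at least $(1-\lambda)^D$, so $\E_S[I_y]\le(1-\lambda)^{-D}$. On the other hand, for every outcome of $S$, inequality \eqref{eq:second} and Lemma~\ref{lem:greedy} give
$$\frac{|S|}{M}-\eps\;\le\;\E_Y\left[\mu_{g(Y),Y}(S)\right]\;\le\;\frac DM\,\E_Y[I_Y]+\eps.$$
Now take the expectation over $S$.
\end{proof}

\subsection{Choosing the density}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
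Take $\lambda=3\eps$ in Lemma~\ref{lem:stop}. Since $(1-3\eps)^{-1}\le1+4\eps\le e^{4\eps}$ for $\eps\le1/12$, we get
$$\eps^2M\le\eps D\,e^{4\eps D}\le e^{5\eps D}.$$
If $\eps\ge M^{-1/4}$, the left side is at least $\sqrt M$. Hence $D\ge\frac{\ln M}{10\eps}\ge\frac{m}{15\eps}$, which proves the first item.

If $\eps<M^{-1/4}$ and $m\ge15$, then $E$ is also an extracting merger with error $M^{-1/4}\le1/12$. The bound just proved gives $D\ge\frac m{15}M^{1/4}\ge M^{1/4}$, which proves the second item.\footnote{For $m\le14$, the claim $d\ge\Omega(m)$ says only that $d\ne0$, an easy observation from~\cite{KN}. If $d=0$, each $\mu_{x,y}$ is a point mass. Fix $S$ of size $M/2$. By \eqref{eq:first}, each $y$ has some $g(y)$ with $\mu_{g(y),y}(S)<1$, and hence $\mu_{g(y),y}(S)=0$. This contradicts \eqref{eq:second}.}
\end{proof}

\section{The optimal dependence on the error}\label{sec:sharp}

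We now get more out of the same list of candidates.

\begin{theorem}\label{thm:sharp}
Let $0<\eps\le1/20$, and let $E:(\zo n)^2\times\zo d\to\zo m$ be an $\eps$-extracting merger. Then
$$2^d\ge\frac{m-d}{800\,\eps^2}.$$
\end{theorem}

There are two changes to the argument. First, $S$ has density $1/2$, and a candidate needs only to lean away from $S$. Second, we take the \emph{last} successful candidate in a list of fixed length. This choice reveals nothing about the earlier sets $P_i$, so a candidate's overlap with them costs nothing on average.

\subsection{Random signed sums}

We need a classical form of Khintchine's inequality.

\begin{lemma}\label{lem:signs}
Let $W=\sum_z a_z\sigma_z$ be a sum of at most $b$ terms, where $a_z\ge0$ and the $\sigma_z$ are independent uniform signs. Then $\E|W|\ge\frac1{\sqrt{3b}}\sum_za_z$.
\end{lemma}

\begin{proof}
Expanding gives $\E[W^2]=\sum_za_z^2$ and $\E[W^4]\le3\,\E[W^2]^2$. By H\"older's inequality, $\E[W^2]^3\le(\E|W|)^2\,\E[W^4]$. So $(\E|W|)^2\ge\frac13\sum_za_z^2$, and Cauchy--Schwarz finishes the proof.
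\end{proof}

\subsection{Taking the last success}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $r:=m-d\ge1$. Put $k=2^{r-1}=M/(2D)$ and $b=\lceil D/r\rceil$. Choose independent uniform signs $(\sigma_z)_{z\in[M]}$, and let $S=\{z:\sigma_z=-1\}$.

Fix $y$, and take $x_0,\dots,x_k$ and $P_0,\dots,P_k$ from Lemma~\ref{lem:greedy}. Write $\mu_i=\mu_{x_i,y}$ and $W_i(B)=\sum_{z\in B}\mu_i(z)\sigma_z$. For $i\le k$ we have $\mu_i(P_i)\ge\frac12-\eps\ge0.45$.

For $1\le i\le k$, cut $P_i$ into $r$ possibly empty blocks of size at most $b$. Call a block $B$ of $P_i$ \emph{positive} if $W_i(B)>0$; when $W_i(B)=0$, decide by a fresh fair coin. By symmetry, $B$ is positive with probability exactly $1/2$, and by Lemma~\ref{lem:signs},
\begin{equation}\label{eq:block}
\E\left[W_i(B)\mid B\text{ is positive}\right]=\E|W_i(B)|\ge\frac{\mu_i(B)}{\sqrt{3b}}.
\end{equation}
Say that $i$ \emph{succeeds} if all $r$ blocks of $P_i$ are positive. Let $I$ be the last index in $\{1,\dots,k\}$ that succeeds, or $0$ if none does, and set $g(y)=x_I$. Distinct blocks involve disjoint sets of signs and coins, so
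$$\Pr[I\ge1]=1-(1-2^{-r})^k\ge1-e^{-1/2}>0.39.$$

Recall that $\mu_i$ is supported on $P_0\cup\dots\cup P_i$. For $i\ge1$, the event $I=i$ says that the blocks of $P_i$ are positive, and otherwise involves only $P_{i+1},\dots,P_k$. Given this event, the signs on $P_0\cup\dots\cup P_{i-1}$ are still uniform, and \eqref{eq:block} applies to each block of $P_i$. Thus
$$\E\left[W_i([M])\mid I=i\right]\ge\frac{\mu_i(P_i)}{\sqrt{3b}}\ge\frac{0.45}{\sqrt{3b}}.$$
The event $I=0$ does not involve $P_0$, so $\E[W_0([M])\mid I=0]=0$. Since $W_I([M])=1-2\mu_{g(y),y}(S)$, we conclude that for every $y$,
$$\E\left[1-2\mu_{g(y),y}(S)\right]\ge\frac{0.39\cdot0.45}{\sqrt{3b}}.$$

Inequality \eqref{eq:second} holds for every outcome of the signs and coins, and $\E|S|=M/2$. So the average of the left side over $y$ is at most $2\eps$. This gives
$$b\ge\frac{(0.39\cdot0.45)^2}{12\,\eps^2}>\frac1{400\,\eps^2}\ge1.$$
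As $b>1$, we have $D>r$, and therefore $b\le2D/r$. Hence $D\ge r/(800\,\eps^2)$.
\end{proof}

\subsection{Matching the upper bound}

\begin{corollary}\label{cor:sharp}
We have $d\ge\log m+2\log\frac1\eps-12$ in each of the following cases:
\begin{enumerate}
\item $E$ is an $\eps$-extracting merger and $2^{-m/4}\le\eps\le1/20$;
\item $E$ is a strong $\eps$-extracting merger and $0<\eps\le1/40$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, if $d\le3m/4$ then Theorem~\ref{thm:sharp} gives $2^d\ge m/(3200\,\eps^2)$. Otherwise $d>\frac m4+\frac m2\ge(\log m-2)+2\log\frac1\eps$.

In the second case, $(x,y,j)\mapsto(j,E(x,y,j))$ is a $2\eps$-extracting merger with $m+d$ output bits. Applying Theorem~\ref{thm:sharp} to it again gives $2^d\ge m/(3200\,\eps^2)$.
\end{proof}

For $m\le n$, the first item is tight up to the additive constant, by the truncation argument of~\cite{KN}. Keeping the first $m$ bits of each part leaves a $2m$-bit source of min-entropy at least $m$. For such sources there is an extractor with error $\eps$, seed length $\log m+2\log\frac1\eps+O(1)$ and at least $m-O(1)$ output bits~\cite[Theorem~6.14]{Vadhan}. Any missing output bits can be supplied by $O(1)$ further bits of seed.

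\end{document}
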